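# Algebraic Degeneracy Testing by Random Interpolation

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-POL problem asks whether a constant-degree real polynomial in $k$ variables has a zero in a product of $k$ given sets of $n$ numbers. Cardinal and Sharir solved it on the real RAM in time $O^*\big(n^{k-2+\frac{4}{k+2}}\big)$ for even $k$ and $O^*\big(n^{k-2+\frac{4k-8}{k^2-5}}\big)$ for odd $k$. They deduced this from an algorithm for an algebraic form of Hopcroft's problem, built on the multilevel polynomial partitions of Matoušek and Patáková.

We give a short proof of both results that assumes no partition theorem. We show that the input can be put in general position without losing any incidence, and that a set in general position is evenly partitioned by a few polynomials interpolated through random points. From real algebraic geometry we import only Warren's bound and the solvability of constant-size problems in constant time.

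**2012 ACM Subject Classification** Theory of computation → Computational geometry

# 1 Introduction

*Degeneracy testing* is the task of deciding whether some tuple of input objects satisfies a prescribed equation. When the objects are numbers and the equation says that they add up to zero, this is $k$-SUM. We are concerned with the version in which any polynomial equation of bounded degree is allowed.

▶ **Problem 1** ($k$-POL). *The input consists of a real $k$-variate polynomial $F$ of constant degree and sets $A_1,\dots,A_k\subset\mathbb R$ of size $n$. Decide whether $F$ has a zero in $A_1\times\dots\times A_k$.*

Trying all values of the first $k-1$ variables and searching for the last takes $O(n^{k-1}\log n)$ time. Cardinal and Sharir [5] lowered the exponent for every $k\ge4$. The purpose of this paper is to reach their bounds by elementary means.

## 1.1 Previous related work

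The algorithm of [5] reduces $k$-POL to detecting an incidence between points and algebraic surfaces. It then divides and conquers with polynomial partitions, which were introduced by Guth and Katz [10] using the ham-sandwich theorem. Agarwal, Matoušek, and Sharir [2] made these partitions efficiently constructible. Their construction runs in phases, and repeatedly interpolates through one random point from each part that is still too large.

The main difficulty is that many of the points, possibly all, can lie on the zero set of the partitioning polynomial. Perturbing the points prevents this. In [2], however, perturbation yields only a *boundary-fuzzy* data structure, which may misclassify the points on the boundary of a range, and these are exactly the points that matter for incidence detection. Matoušek and Patáková [13] likewise set perturbation aside as unsuitable for incidence problems. Rubin [14] uses it for relations that are stable under small displacements, and gives a more intricate argument for the others.

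Exact results have therefore been obtained by continuing the partition inside the zero set. This is done in [2] by decomposing the zero set and projecting the pieces. In [13] it is done with a sequence of varieties of decreasing dimension, computed with Gröbner bases. The latter construction is the one used in [5]. Related methods give the off-line range searching bounds of Agarwal et al. [1, Appendix], Do's bound on biclique covers of semi-algebraic graphs [7], and the sharper multilevel partitions of Tidor and Yu [17].

## 1.2 Our results

We give a new proof of the main theorem of [5].

▶ **Theorem 2** (Cardinal and Sharir [5]). *For every fixed $k\ge2$, a real RAM can solve $k$-POL in time $O^*\big(n^{k-2+\frac{4}{k+2}}\big)$ if $k$ is even, and in time $O^*\big(n^{k-2+\frac{4k-8}{k^2-5}}\big)$ if $k$ is odd.*

As in the analysis of [5], $O^*(\cdot)$ allows an extra factor equal to the input size raised to an arbitrarily small fixed power $\varepsilon>0$.

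**Hopcroft's problem.**

We also prove in full the theorem of [5] on the general Hopcroft problem, including the compact encoding of all signs (Theorem 3 below). The proof is simpler in three ways.

1. *There is no partition inside the zero set.* We move the points by $O(\delta^2)$ and replace the equation $F=0$ by $|F|<\delta$. For small $\delta$ this preserves the answer exactly, and the partitioning polynomial then vanishes at only a constant number of points.
2. *The partition is obtained in one step.* We multiply a few independent polynomials, each interpolated through uniformly random input points. The analysis is one double counting argument, and needs neither ham-sandwich cuts nor phases.
3. *The recursion is uniform.* All subproblems at one depth obey the same size bounds. Two equations in two unknowns then replace the induction with Hölder's inequality in [5].

Several ingredients are borrowed. Interpolation through random points comes from [2], and our analysis uses linear dependences as in the proof of Radon's theorem. Symbolic perturbation is classical [8], and ours is a variant of the Vandermonde scheme of Emiris and Canny [9]. Thickening an equation infinitesimally is a standard device in real algebraic geometry [4]. Primal–dual recursion is the usual approach to Hopcroft's problem [11], and the reduction in Section 3 is that of [5]. Our contributions are the variance bound of Lemma 4, with the partition it yields, and the observation that perturbation and thickening together make multilevel partitions unnecessary here.

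**Organization of the paper.**

Section 2 solves the general Hopcroft problem, first with a Las Vegas algorithm and then deterministically. Section 3 deduces Theorem 2.

# 2 The general Hopcroft problem

## 2.1 Statement

Let $P\subset\mathbb R^t$ and $Q\subset\mathbb R^s$ be finite, and let $F$ be a polynomial on $\mathbb R^t\times\mathbb R^s$. A *sign encoding* of $(P,Q,F)$ is a partition of $P\times Q$ into *blocks* $P'\times Q'$ on which $F$ has constant sign. Each block is given by the lists $P'$ and $Q'$ and by its sign in $\{-,0,+\}$.

▶ **Theorem 3** (Cardinal and Sharir [5, Theorem 6]). *Fix $s,t\ge1$ and a bound on the degree of $F$. If $|P|=N$ and $|Q|=M$, then a real RAM can compute a sign encoding of $(P,Q,F)$, and in particular decide whether $F$ has a zero in $P\times Q$, in time*

$$O^*\left(M^{1-\frac{t-1}{st-1}}N^{1-\frac{s-1}{st-1}}+M+N\right).$$

*For $s=t=1$ the first term is omitted.*

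The *cells* of a nonzero polynomial $G$ on $\mathbb R^t$ are the connected components of $\{G\ne0\}$. A polynomial *crosses* a cell if it takes both positive and negative values there. We use two classical facts.

**(A)** For fixed $t$, a nonzero $t$-variate polynomial of degree at most $\Delta$, where $\Delta\ge1$, has $O(\Delta^t)$ cells (Warren [18]).

**(B)** For polynomials $G,h$ of bounded degree in a fixed number of variables, $O(1)$ arithmetic operations and comparisons suffice to decide whether two given points lie in the same cell of $G$, and whether $h$ crosses the cell containing a given point (see [15] and [4, Chapters 13 and 16]).

## 2.2 A partition by random interpolation

Fix an integer $D\ge2$. Constants in running times may depend on $D$. Constants in bounds on degrees and on numbers of cells or subproblems do not.

Let $V$ be the space of polynomials on $\mathbb R^t$ of degree less than $D$ in each variable, and let $m=\dim V=D^t$. Call a point set *generic* if no nonzero member of $V$ vanishes at $m$ of its points. Equivalently, the evaluations at any $m$ of its points are linearly independent functionals on $V$. Subsets of generic sets are generic.

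In this subsection $P$ is a generic set of $N>m$ points. For each $(m-1)$-element subset $T\subset P$, fix a nonzero $g_T\in V$ that vanishes on $T$. It is found by solving a linear system, and by genericity it vanishes nowhere else on $P$. A random $g_T$ tends to split any large subset of $P$ evenly.

▶ **Lemma 4.** *Let $A\subseteq P$, and let $T$ be a uniformly random $(m-1)$-element subset of $P$. Then*

$$\mathbb E\left[\Big(\sum_{p\in A}\operatorname{sign}g_T(p)\Big)^2\right]\le\frac{|A|\,N}{m}.$$

**Proof.** Expand the square into terms $\operatorname{sign}g_T(p)\cdot\operatorname{sign}g_T(p')$ with $p,p'\in A$, and sum over all $T$. The terms with $p=p'$ contribute $|A|\binom{N-1}{m-1}$. Group the other nonzero terms by the $(m+1)$-element set $S=T\cup\{p,p'\}$.

Fix $S$. Since $\dim V=m$, there is a nontrivial relation

$$\sum_{p\in S}\lambda_p\,g(p)=0\qquad\text{for all }g\in V,$$

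and by genericity no $\lambda_p$ is zero. For $T=S\setminus\{p,p'\}$ and $g=g_T$, it reads $\lambda_p\,g_T(p)+\lambda_{p'}\,g_T(p')=0$. Hence

$$\operatorname{sign}g_T(p)\cdot\operatorname{sign}g_T(p')=-\operatorname{sign}\lambda_p\cdot\operatorname{sign}\lambda_{p'}.$$

Summing over ordered pairs of distinct $p,p'\in S\cap A$, we find that $S$ contributes

$$|S\cap A|-\Big(\sum_{p\in S\cap A}\operatorname{sign}\lambda_p\Big)^2\le|S\cap A|.$$

Since $\sum_S|S\cap A|=|A|\binom{N-1}{m}$, the total is at most $|A|\binom{N-1}{m-1}+|A|\binom{N-1}{m}=|A|\binom Nm$. Dividing by the number $\binom N{m-1}$ of sets $T$ gives $|A|(N-m+1)/m$. ◀

▶ **Lemma 5.** *Let $\ell=\lceil5\log_2m\rceil$, and let $G=g_{T_1}\cdots g_{T_\ell}$ for independent uniformly random $T_1,\dots,T_\ell$. Then $G$ has degree $O(D\log D)$ and vanishes at fewer than $\ell m$ points of $P$. With probability at least $3/4$, every cell of $G$ contains at most $2N/m$ points of $P$.*

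**Proof.** Only the last assertion needs an argument. After drawing $i$ factors, discard the points where one of them vanishes, and divide the other points into classes by their vectors of signs. Call a class *heavy* if it has more than $2N/m$ points, and let $\Phi_i$ be the sum of the squared sizes of the heavy classes.

The next factor splits a heavy class $A$ into $A^+$ and $A^-$, where

$$|A^+|^2+|A^-|^2\le\tfrac12|A|^2+\tfrac12\big(|A^+|-|A^-|\big)^2.$$

By Lemma 4, the right side has expectation at most $\frac12|A|^2+|A|N/(2m)\le\frac34|A|^2$. Heavy classes arise only from heavy classes, so

$$\mathbb E[\Phi_\ell]\le(3/4)^\ell N^2\le N^2/m^2.$$

A surviving heavy class would force $\Phi_\ell>4N^2/m^2$, which has probability at most $1/4$ by Markov's inequality. Finally, each factor has constant sign on each cell of $G$, so the points of a cell belong to a single class. ◀

We also need the standard crossing bound, a special case of results in [3, 16]. For completeness we derive it from (A) by the usual projection argument.

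▶ **Lemma 6.** *Let $G$ be a nonzero $t$-variate polynomial of degree at most $\Delta$, where $\Delta\ge1$. A polynomial $h$ of constant degree crosses $O(\Delta^{t-1})$ cells of $G$.*

**Proof.** A cell crossed by $h$ is crossed by one of its irreducible factors, and a factor of $G$ crosses no cell. So assume that $h$ is irreducible and does not divide $G$.

A crossed cell is open and connected, so it contains an axis-parallel polygonal path from $\{h<0\}$ to $\{h>0\}$. After a small translation no vertex of the path is a zero of $h$, so $h$ has opposite signs at the ends of some edge. By symmetry it suffices to count the cells containing such an edge parallel to the $x_t$-axis. In particular, we may assume that $h$ involves $x_t$.

Regard all polynomials as polynomials in $x_t$. Let $R(x_1,\dots,x_{t-1})$ be the leading coefficient of $h$ times the resultant of $h$ and $G\cdot\partial h/\partial x_t$. These two polynomials are coprime, so $R$ is nonzero, and its degree is $O(\Delta)$. Wherever $R\ne0$, the polynomial $h$ has full degree, has simple roots, and shares no root with $G$. Above each cell of $R$, the real zeros of $h$ therefore form at most $\deg h$ graphs of continuous functions, and each graph lies within one cell of $G$. By (A) there are $O(\Delta^{t-1})$ graphs in all. After another small translation, each of our edges lies above a point where $R\neq0$, and hence meets one of the graphs. ◀

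## 2.3 Proof for inputs in general position

Say that an instance $(P,Q,H)$ is *in general position* if the polynomial $H$ has no zero in $P\times Q$, and $P\subset\mathbb R^t$ and $Q\subset\mathbb R^s$ are both generic for the same $D$. This property passes to subsets of $P$ and $Q$. We first prove Theorem 3, in expected time, for such instances. The constant $D$ will depend only on $s$, $t$, $\varepsilon$, and the bound on $\deg H$.

▷ **Claim 7.** Let $(P,Q,H)$ be in general position, with $|P|\le N$ and $|Q|\le M$. In $O(N+M)$ expected time we can partition $P\times Q$ into blocks of known sign and at most $\Lambda D^t$ subproblems $P'\times Q'$, where $\Lambda=O(\log^{s+t}D)$ and

$$|P'|\le\lceil N/D^t\rceil,\qquad|Q'|\le\lceil M/D\rceil.$$

**Proof.** A single point $p$ can be handled in $O(M)$ time, by splitting $\{p\}\times Q$ into two blocks according to sign. If $|P|\le m$, do this for every point. Otherwise draw $G$ as in Lemma 5, group the points by cells using (B), and repeat until no cell holds more than $2N/m$ points. The expected number of trials is at most $4/3$. Handle individually the fewer than $\ell m$ points where $G$ vanishes.

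For each cell $C$ that meets $P$, use (B) to list the set $Q_C$ of those $q$ for which $H(\cdot,q)$ crosses $C$. For any other $q$, the sign of $H(\cdot,q)$ is constant on $P\cap C$, because $H$ has no zero in $P\times Q$. One evaluation reveals this sign, so these $q$ form at most two blocks with $P\cap C$.

It remains to treat $(P\cap C)\times Q_C$. Cut $P\cap C$ into two parts of size at most $\lceil N/D^t\rceil$, and cut $Q_C$ into at most $1+D|Q_C|/M$ parts of size at most $\lceil M/D\rceil$. Each pair of parts is a subproblem. Put $\Delta=\deg G=O(D\log D)$. By (A) and Lemma 6, the number of subproblems is at most

$$2\sum_C\Big(1+\frac{D|Q_C|}{M}\Big)=O\big(\Delta^t+D\Delta^{t-1}\big)=O\big(D^t\log^tD\big).\qquad◀$$

A *primal round* applies Claim 7 to every current subproblem. A *dual round* does the same with the roles of $(P,t)$ and $(Q,s)$ exchanged. Perform $i$ primal rounds and then $j$ dual rounds, and write $a=D^i$ and $b=D^j$. This leaves at most $\Lambda^{i+j}a^tb^s$ subproblems, each with

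$$|P'|\le\Big\lceil\frac{N}{a^tb}\Big\rceil,\qquad|Q'|\le\Big\lceil\frac{M}{ab^s}\Big\rceil.$$

Summed over all subproblems, these size bounds come to at most $\Lambda^{i+j}W$, where

$$W=Nb^{s-1}+Ma^{t-1}+2a^tb^s.$$

By monotonicity the same bound holds at every earlier stage. If $a^tb\ge N$ or $ab^s\ge M$, each final subproblem has at most one point on one of its sides, and is solved directly in linear time. The total expected time is then

$$O\big((i+j+1)\Lambda^{i+j}W\big)=O\big((2\Lambda)^{i+j}W\big)=O\big((ab)^\varepsilon W\big),\tag{1}$$

provided $D$ is so large that $2\Lambda\le D^\varepsilon$.

We may choose $a,b\ge1$ as real numbers, since rounding them up to powers of $D$ changes (1) by a constant factor.

- If $M\ge N^s$, take $a=1$ and $b=N$. Then $W\le4M$.
- If $N\ge M^t$, take $a=M$ and $b=1$. Then $W\le4N$.
- Otherwise $st>1$. The equations $a^tb=N$ and $ab^s=M$ have the solution $a=(N^s/M)^{1/(st-1)}$ and $b=(M^t/N)^{1/(st-1)}$, both larger than $1$. Then

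$$W=4a^tb^s=\frac{4MN}{ab}=4M^{1-\frac{t-1}{st-1}}N^{1-\frac{s-1}{st-1}}.$$

In every case $ab\le M+N$, so (1) is the bound of Theorem 3.

## 2.4 Proof for arbitrary inputs

**Proof of Theorem 3.** Write $P=\{p_1,\dots,p_N\}$ and $Q=\{q_1,\dots,q_M\}$. Choose $D$ as in Section 2.3 for polynomials of twice the degree of $F$. For $\delta>0$, let $\tilde P$ and $\tilde Q$ consist of the points

$$\tilde p_i=p_i+\delta^2\big(i,i^D,\dots,i^{D^{t-1}}\big),\qquad\tilde q_j=q_j+\delta^2\big(j,j^D,\dots,j^{D^{s-1}}\big).$$

*The new sets are generic.* Evaluate the $m$ monomials $x^\alpha$ of $V$ at any $m$ of the points $\tilde p_i$. As a polynomial in $\delta$, the entry $\tilde p_i^{\,\alpha}$ has leading term

$$\delta^{2(\alpha_1+\dots+\alpha_t)}\cdot i^{\,\alpha_1+\alpha_2D+\dots+\alpha_tD^{t-1}}.$$

The exponent of $\delta$ depends only on $\alpha$, and the exponent of $i$ takes each of the values $0,\dots,m-1$ once. So the determinant of this matrix is a polynomial in $\delta$ whose leading coefficient is, up to sign, a nonzero Vandermonde determinant. Hence $\tilde P$ is generic for all sufficiently small $\delta>0$, and so is $\tilde Q$.

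*No sign is lost.* For the given input, $F(\tilde p_i,\tilde q_j)=F(p_i,q_j)+O(\delta^2)$ as $\delta\to0$. Define

$$H_+=F-\delta,\qquad H_-=-F-\delta,\qquad H_0=\delta^2-F^2.$$

For all sufficiently small $\delta>0$ and each $\sigma\in\{-,0,+\}$, the value $H_\sigma(\tilde p_i,\tilde q_j)$ is strictly positive if $F(p_i,q_j)$ has sign $\sigma$, and strictly negative otherwise. The three instances $(\tilde P,\tilde Q,H_\sigma)$ are thus in general position. Run the algorithm of Section 2.3 on each, keep its positive blocks, and label them $\sigma$. Read as sets of index pairs, these blocks form a sign encoding of $(P,Q,F)$.

*The value of $\delta$ is never needed.* Apart from integer bookkeeping, every number that the algorithm computes comes from a constant number of coordinates and coefficients by a constant number of arithmetic operations. It is therefore a rational function of $\delta$ of bounded degree, and we store it as such. Its sign for small $\delta>0$ is read in constant time from the lowest nonzero coefficients of its numerator and denominator.

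For a given input, only finitely many such functions can occur, whatever the random choices. So there is one real $\delta>0$ for which all these signs are correct and the two preceding paragraphs apply. The symbolic run is the run for that $\delta$, slowed down by a constant factor.

This proves the theorem with an expected running time. The next subsection makes the bound worst-case. ◀

## 2.5 Removing the randomness

Randomness is used only to find $G$ in Claim 7, and the standard method removes it. We use the following result of Matoušek [12] (see also [6]).

**(C)** Fix $d$, $\ell$, and $\eta>0$. Given a finite set $X\subset\mathbb R^d$ with no $d+1$ points on a hyperplane, one can compute deterministically, in $O(|X|)$ time, a subset $X_0$ of constant size with the following property. Every intersection of at most $\ell$ open halfspaces contains fractions of $X$ and of $X_0$ that differ by at most $\eta$. The algorithm needs access to the points only through orientation tests.

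Map $P$ to $\mathbb R^{m-1}$ by the nonconstant monomials of $V$. By genericity no $m$ of the images lie on a hyperplane. If $m<|P|\le2m$, put $P_0=P$. For larger $P$, obtain $P_0\subseteq P$ from (C) with $\eta=1/(2m)$. Two halfspaces can isolate a single point, so $1/|P_0|\le1/|P|+\eta<1/m$. In both cases $|P_0|>m$.

Now try all of the constantly many choices of $T_1,\dots,T_\ell\subset P_0$. By the proof of Lemma 5, some choice leaves at most a $2/m$ fraction of $P_0$ in each sign class. It then leaves at most a $3/m$ fraction of $P$ in each sign class, and hence in each cell. Claim 7 follows as before, with $P\cap C$ cut into three parts instead of two. Orientation tests are determinants of constant size, so the simulation of $\delta$ in Section 2.4 still applies.

# 3 A real RAM algorithm for algebraic degeneracy testing

We finish with the meet-in-the-middle reduction of [5].

**Proof of Theorem 2.** Put $t=\lfloor k/2\rfloor$ and $s=\lceil k/2\rceil$, and apply Theorem 3 to

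$$P=A_1\times\dots\times A_t,\qquad Q=A_{t+1}\times\dots\times A_k,$$

so that $N=n^t$ and $M=n^s$. For $k=2$ this takes time $O^*(n)$, as claimed. For $k\ge3$, the first term of the bound is $n$ raised to the power

$$k-\frac{s(t-1)+t(s-1)}{st-1}=k-2+\frac{k-2}{st-1}.$$

This exponent is at least $s$, so the terms $M$ and $N$ are absorbed. We have $st-1=(k^2-4)/4$ for even $k$ and $st-1=(k^2-5)/4$ for odd $k$, which gives the two stated bounds. ◀

# Conclusion

The real RAM bounds of [5] require no partitioning on varieties. We have not revisited the algebraic decision tree bounds of [5] for $k=4$ and $k=5$. They depend on multilevel partitions only through Theorem 3, so the present proof can be substituted there as well.

We rely on $D$ being constant, both in (B) and in the simulation of $\delta$, and this is the source of the factor $n^\varepsilon$. We leave open whether an equally short argument can reduce that factor to a polylogarithmic one.

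# References

[1] P. K. Agarwal, B. Aronov, E. Ezra, M. J. Katz, and M. Sharir. Intersection queries for flat semi-algebraic objects in three dimensions and related problems. arXiv:2203.10241.

[2] P. K. Agarwal, J. Matoušek, and M. Sharir. On range searching with semialgebraic sets II. *SIAM J. Comput.* 42, 2013. arXiv:1208.3384.

[3] S. Barone and S. Basu. Refined bounds on the number of connected components of sign conditions on a variety. *Discrete Comput. Geom.* 47, 2012.

[4] S. Basu, R. Pollack, and M.-F. Roy. *Algorithms in Real Algebraic Geometry*. 2nd edition, Springer, 2006.

[5] J. Cardinal and M. Sharir. Improved algebraic degeneracy testing. arXiv preprint, December 2022.

[6] B. Chazelle and J. Matoušek. On linear-time deterministic algorithms for optimization problems in fixed dimension. *J. Algorithms* 21, 1996.

[7] T. Do. Representation complexity of semi-algebraic graphs. arXiv:1709.08259.

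[8] H. Edelsbrunner and E. P. Mücke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. *ACM Trans. Graph.* 9, 1990.

[9] I. Z. Emiris and J. F. Canny. A general approach to removing degeneracies. *SIAM J. Comput.* 24, 1995.

[10] L. Guth and N. H. Katz. On the Erdős distinct distances problem in the plane. *Ann. of Math.* 181, 2015.

[11] J. Matoušek. Range searching with efficient hierarchical cuttings. *Discrete Comput. Geom.* 10, 1993.

[12] J. Matoušek. Approximations and optimal geometric divide-and-conquer. *J. Comput. System Sci.* 50, 1995.

[13] J. Matoušek and Z. Patáková. Multilevel polynomial partitions and simplified range searching. *Discrete Comput. Geom.* 54, 2015. arXiv:1406.3058.

[14] N. Rubin. An efficient regularity lemma for semi-algebraic hypergraphs. arXiv:2407.15518.

[15] J. T. Schwartz and M. Sharir. On the "piano movers" problem II: General techniques for computing topological properties of real algebraic manifolds. *Adv. Appl. Math.* 4, 1983.

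[16] J. Solymosi and T. Tao. An incidence theorem in higher dimensions. *Discrete Comput. Geom.* 48, 2012.

[17] J. Tidor and H.-H. H. Yu. Multilevel polynomial partitioning and semialgebraic hypergraphs: regularity, Turán, and Zarankiewicz results. arXiv:2407.20221.

[18] H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133, 1968.
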